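\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
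\title[A converse theorem with arbitrary root numbers]{A converse theorem for GL(2) over number fields with arbitrary root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the converse theorem for $\mathrm{GL}(2)$ over a number field needs no information about the root numbers of the character twists. This removes, for every number field, the hypothesis of invariance under unramified twists from a theorem of Agarwal and Krishnamurthy. The conductors may also be left unspecified up to a finite set of real factors, and we determine the form that the root numbers and conductors must take.
\end{abstract}

\maketitle

\section{Introduction}

The converse theorems of Weil \cite{W} and Jacquet--Langlands \cite{JL} deduce automorphy from functional equations for character twists, and their proofs use the exact value of every root number. Booker \cite{B} found that over $\Q$, in the holomorphic case, these values can be left unspecified. Agarwal and Krishnamurthy \cite{AK} carried this over to all global fields, subject to one condition: the ratio $\epsilon_\chi$ between the root number of the twist by $\chi$ and its expected value must not change when $\chi$ is multiplied by an unramified character. Over $\Q$ the condition is empty, because the unramified characters are the powers of the norm. Over a number field of degree $d$, these characters form a group of rank $d-1$ modulo powers of the norm, so for $d>1$ the condition ties each root number to infinitely many others. We remove it for all number fields, and we also relax the requirement on the conductors.

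\begin{theorem}\label{mainthm}
Let $F$ be a number field with ad\`ele ring $\A$, and let $\pi=\bigotimes_v\pi_v$ be an irreducible admissible generic representation of $\GL_2(\A)$ whose central character is trivial on $F^\times$. Let $\Sigma$ be a finite set of finite places containing those where $\pi$ ramifies, and let $\mathcal B$ be a finite set of positive real numbers. Suppose that, for each unitary id\`ele class character $\chi$ unramified at $\Sigma$, the complete Euler products $\Lambda(s,\pi\times\chi)$ and $\Lambda(s,\widetilde\pi\times\chi^{-1})$ converge absolutely for large $\Re s$, extend to entire functions of finite order, and are related by
\begin{equation}\label{funceq}
\Lambda(s,\pi\times\chi)=\epsilon_\chi\, b_\chi^{1/2-s}\,\epsilon(s,\pi\times\chi)\,\Lambda(1-s,\widetilde\pi\times\chi^{-1})
\end{equation}
for some $\epsilon_\chi\in\C^\times$ and some $b_\chi\in\mathcal B$. Here $\epsilon(s,\pi\times\chi)$ is the product of the local factors of \cite{JL}. Then the following hold.
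\begin{itemize}
\item[(i)] There is an automorphic representation $\Pi$ with $\Pi_v\cong\pi_v$ for all $v\notin\Sigma$, including the archimedean places. In particular, exactly one isobaric automorphic representation agrees with $\pi$ at all finite places outside $\Sigma$.
\item[(ii)] There are $\epsilon\in\C^\times$ and a fractional ideal $\ft$ supported on $\Sigma$ such that $\epsilon_\chi=\epsilon\chi(\ft)$ and $b_\chi=\Nm\ft$ for every $\chi$. If $\Sigma$ is empty, then $\epsilon=1$.
\end{itemize}
\end{theorem}

The twists of small conductor can be dispensed with. In particular, they may have poles.

\begin{corollary}\label{cor}
Conclusion \textup{(i)} still holds if the hypotheses are imposed only on those $\chi$ whose conductor has norm greater than a fixed bound.
\end{corollary}

\begin{remarks}\hspace{1pt}
\begin{enumerate}
\item The number field case of \cite[Theorem 1.1]{AK} is the case $\mathcal B=\{1\}$ with the added assumption that $\epsilon_{\chi\omega}=\epsilon_\chi$ for all unramified $\omega$.

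\item That assumption does not follow from the other hypotheses. Let $v\ne v'$ lie above a completely split prime. Take a cuspidal $\Pi$ with trivial central character whose components at $v$ and $v'$ are supercuspidal, with conductor exponents $a\ne a'$, and form $\pi$ by interchanging these two components. Then \eqref{funceq} holds with $b_\chi=1$ and $\epsilon_\chi=\chi(\fp_v\fp_{v'}^{-1})^{a-a'}$, which is not constant on unramified characters. The same example shows that (i) cannot be extended to the places in $\Sigma$.

\item For fields with infinitely many units, Li and Zhang \cite{LZ} have proved a converse theorem which uses only the unramified twists, with their exact root numbers. These are root numbers that we leave free, so neither result contains the other. Over $\Q$, Kaczorowski and Perelli \cite{KP} determine the conductors of the twists to suitable squarefree moduli when the untwisted conductor is an integer. In Theorem~\ref{mainthm} the elements of $\mathcal B$ are not assumed to be rational.

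\item Our argument depends on the archimedean places. We do not know whether the invariance hypothesis of \cite{AK} can be removed over function fields.
\end{enumerate}
\end{remarks}

To describe the method, suppose that $\mathcal B=\{1\}$ and ignore the ramified places. We regard the numbers $\epsilon_\chi^{-1}$ as the Fourier coefficients of a distribution $\mu$ on the id\`ele classes of norm one. The aim is to show that $\mu$ is a point mass.

Each cusp in $\mathbb P^1(F)$ carries a Whittaker sum, and the functional equations express the sum at one cusp as $\mu$ applied to the Whittaker function at another. A vector whose Whittaker function at one cusp vanishes on the id\`eles of norm one is therefore annihilated by the sums at all cusps. By Fourier analysis on $\A/F$, this gives linear relations among the \emph{additive} translates of $\mu$ by elements of $F$ (Lemma~\ref{lem-relation}). Roughly speaking, the relations force a point $u$ of the support to satisfy $|u+\beta|=1$ for a Zariski dense set of $\beta\in F$. For these $\beta$ the real number $\Nm(u_\infty+\beta)$ is rational, and it follows that $u_\infty\in F$ (Lemma~\ref{lem-dense}).

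Since $F$ is dense in $F\otimes\R$, this has to be made quantitative. We pass to a limit along nearly extremal test functions, a familiar compactness device in analysis. It shows that $\mu$ is small except near points that are well approximable with denominators essentially a power of a chosen prime (Proposition~\ref{prop-decay}). Comparing two primes leaves only finitely many possible archimedean positions for $\mu$.

From there we follow Booker's idea \cite{B} of evaluating a product of two unipotent matrices in two ways, which uses the Euler product in the spirit of Conrey and Farmer \cite{CF}. To avoid vanishing coefficients we raise an element to a suitable power, as is done in \cite{AK}.

\section{Preliminaries}

Let $d=[F:\Q]$, let $\fo$ be the ring of integers, and put $F_\infty=F\otimes\R$. We write $\Nm$ and $\Tr$ for the norm and trace from $F_\infty$ to $\R$, and $\Nm$ also for the norm of an ideal. For $x\in F_\infty$, let $\|x\|$ be the largest of the ordinary absolute values of its components. Let $\psi$ be the standard character of $\A/F$, and put
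\[
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
w_c=\begin{pmatrix}0&c^{-1}\\-c&0\end{pmatrix}.
\]
Twisting $\pi$ by a real power of $|\det|$ affects neither the hypotheses nor the conclusions. We therefore assume that the central character $\omega_\pi$ is unitary.

\subsection{Id\`eles away from $S$}
Let $S\supseteq\Sigma$ be the set of all places above a nonempty finite set of rational primes, including those that ramify in $F$. Put $F_S=\prod_{v\in S}F_v$ and $\fo_S=\prod_{v\in S}\fo_v$. Let $\A^S=F_\infty\times\A_f^S$ be the ring of ad\`eles away from $S$, let $\I$ be its group of id\`eles, and let $\widehat\fo$ be the maximal compact subring of $\A_f^S$. The restrictions of $\psi$ to $\A^S$ and $\A^S_f$ are denoted by $\psi^S$ and $\psi^S_f$. A \emph{modulus} is a nonzero ideal $\fq\subseteq\fo$ prime to $S$. We set $K=\widehat\fo^\times$ and $K(\fq)=K\cap(1+\fq\widehat\fo)$.

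Put
\[
R=F\cap\fo_S,\qquad R^*=\{x\in F:\psi(x\fo_S)=1\}.
\]
By weak approximation, $\A^S/R=\A/(F+\fo_S)$. The characters of this compact group are $y\mapsto\psi^S(xy)$ with $x\in R^*$. Likewise
\[
C:=\A^\times/F^\times\fo_S^\times=\I/R^\times .
\]
Embedding $\R_{>0}$ diagonally in $F_\infty^\times$, so that $r$ has id\`elic norm $r$, we have $C=C^1\times\R_{>0}$ with $C^1$ compact.

For $y=(y_\infty,y_f)\in\I$, let $\fa(y)$ be the fractional ideal prime to $S$ determined by $y_f$. Then $|y|=|\Nm y_\infty|/\Nm\fa(y)$. Define
\[
Y=\{y\in\I:|y|^{-1}\in\mathcal B\}.
\]
The id\`eles of norm one are closed in $\A$, and the ad\`elic and id\`elic topologies agree on them \cite[\S16]{Ca}. As $\mathcal B$ is finite, it follows that
\begin{equation}\label{topology}
Y\text{ is closed in }\A^S\text{, and }\A^S\text{ and }\I\text{ induce the same topology on }Y.
\end{equation}

A function on $\I$ or $C$ is \emph{smooth} if it is smooth in $y_\infty$ and invariant under some $K(\fq)$. We write $D^I$ for the monomials in a fixed basis of invariant vector fields on $F_\infty^\times$. A smooth function $f$ on $\I$ is \emph{rapidly decreasing} if $\fa(y)$ is contained in a fixed fractional ideal for $y\in\supp f$, and if $D^If(y)\ll(1+\|y_\infty\|)^{-N}$ for all $I$ and $N$, uniformly for $|y|$ in compact subsets of $\R_{>0}$.

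\subsection{Whittaker models}\label{ss-whit}
At archimedean places we use smooth vectors in the Casselman--Wallach globalization. For a vector $\xi$ of $\pi_v$, let $W_\xi(y)$ be the value of its $\psi_v$-Whittaker function at $a(y)$. Thus
\[
W_{n(x)a(t)\xi}(y)=\psi_v(xy)W_\xi(yt).
\]
The function $W_\xi$ grows at most polynomially as $y\to0$. It has bounded support if $v$ is finite, and decays rapidly at infinity if $v$ is archimedean.

Every function in $C_c^\infty(F_v^\times)$ is of the form $W_\xi$. For finite $v$ this is part of the theory of the Kirillov model \cite[\S2]{JL}, as is the injectivity of $\xi\mapsto W_\xi$. For archimedean $v$, we can make $W_\xi$ nonzero at any given point. Integrating $n(x)\xi$ against a Schwartz function multiplies $W_\xi$ by any prescribed element of $C_c^\infty(F_v^\times)$, and a partition of unity gives the claim.

If $v\notin S$ is finite and $\pi_v$ has Satake parameters $\alpha_v,\alpha_v'$, the normalized spherical vector $\xi_v^0$ satisfies
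\begin{equation}\label{spherical}
W_{\xi^0_v}(\varpi_v^l)=q_v^{-l/2}\sum_{i=0}^l\alpha_v^{i}(\alpha_v')^{l-i},
\end{equation}
the sum being empty for $l<0$. Absolute convergence of $\Lambda(s,\pi)$ gives $\alpha_v,\alpha_v'\ll q_v^{O(1)}$.

Let $\xi$ be a pure tensor in $\pi^S=\bigotimes_{v\notin S}\pi_v$. On the part of the support of $W_\xi=\prod_vW_{\xi_v}$ where $|y|\asymp1$, both $\Nm\fa(y)$ and $\|y_\infty^{-1}\|$ are $\ll(1+\|y_\infty\|)^d$. The bounds above therefore show that $W_\xi$ is rapidly decreasing.

Throughout, $\eta$ denotes the vector of $\bigotimes_{v\in S}\pi_v$ with $W_\eta=\mathbf 1_{\fo_S^\times}$. It is fixed by $a(\fo_S^\times)$ and by $n(R^*)$.

\subsection{The local functional equation}
Put
\[
\Psi_v(s;\xi,\chi_v)=\int_{F_v^\times}W_\xi(y)\chi_v(y)|y|^{s-1/2}\,d^\times y .
\]
This converges for large $\Re s$, its quotient by $L(s,\pi_v\times\chi_v)$ is entire, and it is bounded in vertical strips away from its poles. Moreover,
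\begin{equation}\label{lfe}
\frac{\Psi_v(1-s;w_1\xi,\omega_{\pi_v}^{-1}\chi_v^{-1})}{L(1-s,\widetilde\pi_v\times\chi_v^{-1})}
=\epsilon(s,\pi_v\times\chi_v,\psi_v)\frac{\Psi_v(s;\xi,\chi_v)}{L(s,\pi_v\times\chi_v)}.
\end{equation}
See \cite[Theorem 2.18]{JL} and, for smooth archimedean vectors, \cite[Theorem 2.1]{J}. In particular, $W_\xi$ vanishes identically if and only if $W_{w_1\xi}$ does.

\section{Lemmas}

\subsection{The distribution attached to the root numbers}
Let $X$ be the group of characters of $C$ that are trivial on $\R_{>0}$. For $\chi\in X$, let $\mathfrak f_\chi$ be its conductor and $\|d\chi_\infty\|$ the size of its differential in a fixed norm. Put $Q(\chi)=\Nm\mathfrak f_\chi\cdot(1+\|d\chi_\infty\|)$.

\begin{lemma}\label{lem-size}
We have $\epsilon_\chi^{-1}\ll Q(\chi)^{O(1)}$ for $\chi\in X$.
\end{lemma}

\begin{proof}
Let $L(s)$ be the part of $\Lambda(s,\pi\times\chi)$ coming from the finite places. It is entire of finite order. Choose $\sigma>1$, independent of $\chi$, such that on $\Re s\ge\sigma-1$ we have $\frac12\le|L(s)|\le2$ and the archimedean factors have no poles, and likewise for the dual. By \eqref{funceq} and Stirling's formula,
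\[
L(s)\ll|\epsilon_\chi|\bigl(Q(\chi)(1+|s|)\bigr)^{O(1)}\qquad(\Re s=1-\sigma).
\]
The Phragm\'en--Lindel\"of principle shows that $e^{s^2}L(s)$ is bounded on $1-\sigma\le\Re s\le\sigma+1$. The three lines theorem then gives
$\frac12\le|L(\sigma)|\ll(|\epsilon_\chi|Q(\chi)^{O(1)})^{1/(2\sigma)}$.
\end{proof}

For a smooth function $f$ on $C$, define
\[
\mu(f)=\sum_{\chi\in X}\epsilon_\chi^{-1}\int_{C^1}f(yb_\chi^{-1})\chi(y)\,dy,
\]
where $C^1$ has volume one. There are $O(\Nm\fq\,(1+T)^d)$ characters $\chi\in X$ with $\mathfrak f_\chi\mid\fq$ and $\|d\chi_\infty\|\le T$. By Lemma~\ref{lem-size} and integration by parts, the series converges, and there are positive integers $k$ and $B$ such that
\begin{equation}\label{order}
\mu(f)\ll(\Nm\fq)^B\max_{|I|\le k}\sup_Y|D^If|
\end{equation}
for all $\fq$ and all $K(\fq)$-invariant $f$. We fix $k$ and $B$. Note that $\mu(f)$ depends only on the restriction of $f$ to $Y$. For every unitary character $\chi$ of $C$ we have
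\begin{equation}\label{mellin-mu}
\mu(\chi^{-1}|\cdot|^{z})=\epsilon_\chi^{-1}b_\chi^{-z}\qquad(z\in\C).
\end{equation}
This is clear for $\chi\in X$, and follows in general by shifting $s$ in \eqref{funceq}.

If $f$ is a rapidly decreasing function on $\I$, we write $\mu(f)$ for the value of $\mu$ on $y\mapsto\sum_{\gamma\in R^\times}f(\gamma y)$. This applies in particular to the restriction to $\I$ of a function in $C_c^\infty(\A^S)$.

For a pure tensor $\Xi$ in $\pi$, put
\[
U(\Xi)=\sum_{\gamma\in F^\times}W_\Xi(\gamma),\qquad V(\Xi)=U(w_1\Xi).
\]
Then $U$ is invariant under the upper triangular subgroup of $\GL_2(F)$, and $V$ under the lower triangular subgroup. If $x,c\in F$ and $1+cx\neq0$, the matrix $n(x)\bar n(c)n(-x/(1+cx))$ is lower triangular. Hence
\begin{equation}\label{two-unip}
V\bigl(n(x)\bar n(c)\Xi\bigr)=V\Bigl(n\Bigl(\frac{x}{1+cx}\Bigr)\Xi\Bigr).
\end{equation}

\begin{lemma}\label{lem-V}
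If $\Xi$ is fixed by $a(\fo_S^\times)$, then $V(\Xi)=\mu\bigl(y\mapsto U(a(y)\Xi)\bigr)$. In particular, $V(\eta\otimes\xi)=\mu(W_\xi)$ for every pure tensor $\xi$ in $\pi^S$.
\end{lemma}

\begin{proof}
For $\chi\in X$ and $r>0$, put $U_\chi(r)=\int_{C^1}U(a(yr)\Xi)\chi(y)\,dy$, and define $V_\chi(r)$ in the same way. Their integrals against $r^{s-1/2}\,d^\times r$ converge in a right and a left half-plane respectively. Up to a common constant they unfold to
\[
\widehat U(s)=\prod_v\Psi_v(s;\Xi_v,\chi_v),\qquad
\widehat V(s)=\prod_v\Psi_v(1-s;w_1\Xi_v,\omega_{\pi_v}^{-1}\chi_v^{-1}).
\]
Both continue to entire functions that have finite order in vertical strips. By \eqref{lfe} and \eqref{funceq},
\[
\widehat V(s)=\epsilon_\chi^{-1}b_\chi^{s-1/2}\widehat U(s).
\]
They are thus bounded on vertical lines far to the right and far to the left, and hence in vertical strips. Mellin inversion \cite[Lemma 11.3.1]{JL} gives $V_\chi(r)=\epsilon_\chi^{-1}U_\chi(r/b_\chi)$. Set $r=1$ and sum over $\chi$.
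\end{proof}

\subsection{Additive relations}
For the rest of this section, fix a positive integer $c$ so divisible at $S$ that $\bar n(c)\eta=\eta$ and $1+cR^*\subseteq R^\times$. Call a pure tensor $\xi$ in $\pi^S$ \emph{null} if $W_{w_c\xi}$ vanishes on $Y$.

\begin{lemma}\label{lem-relation}
Let $\xi$ be null and put $g(y)=\psi^S(y/c)W_\xi(y)$. For every $\Phi\in C_c^\infty(\A^S)$,
\[
\sum_{\beta\in R}\mu\bigl(g\,\Phi(\cdot-\beta)\bigr)=0.
\]
\end{lemma}

\begin{proof}
Put $\xi'=n(-1/c)w_c\xi$. Then $W_{\xi'}$ vanishes on $Y$, and $\bar n(c)\xi'=n(1/c)\xi$ has Whittaker function $g$. Let $x\in R^*$, so that $x'=x/(1+cx)$ also lies in $R^*$. Apply \eqref{two-unip} to $\eta\otimes\xi'$. All three unipotent matrices fix $\eta$, so Lemma~\ref{lem-V} gives
\[
\mu\bigl(\psi^S(x\,\cdot)g\bigr)=\mu\bigl(\psi^S(x'\,\cdot)W_{\xi'}\bigr)=0.
\]
The function $\sum_{\beta\in R}\Phi(y-\beta)$ has a Fourier expansion in the characters $\psi^S(xy)$, with $x$ in a lattice contained in $R^*$ and with rapidly decaying coefficients. Multiply by $g$ and apply $\mu$. Since $g$ is rapidly decreasing, \eqref{order} allows us to do this term by term, both in the sum over $x$ and in the sum over $\beta$.
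\end{proof}

Call a rational prime \emph{good} if it splits completely in $F$ and lies below no place of $S$. The next lemma treats a discrete solution of the relations.

\begin{lemma}\label{lem-dense}
Let $p$ be good, let $u\in Y$, and put $\fa=\fa(u)$. Let $z:\fa[1/p]\to\C$ be a nonzero function, of polynomial growth on each lattice $p^{-e}\fa$, whose support $Z$ satisfies $u+Z\subseteq Y$. Suppose that
\begin{equation}\label{discrete}
\sum_{\beta\in Z}z(\beta)W_\xi(u+\beta)=0
\end{equation}
for every null $\xi$ such that $W_\xi$ is supported on $\{y:\fa(y)\subseteq p^{-e}\fa\}$ for some $e$. Then $Z$ is Zariski dense in the $\Q$-vector space $F$, and $u_\infty\in F$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be the places above $p$. They give coordinates $(\beta_1,\dots,\beta_d)$ on $F\otimes\Q_p=\Q_p^d$. Suppose that a nonzero polynomial $P$ over $\Q_p$ vanishes on $Z$, and take one of least total degree. It is not constant, so we may assume that it involves $\beta_1$. Its leading coefficient with respect to $\beta_1$ is a nonzero polynomial in $\beta_2,\dots,\beta_d$ of smaller total degree. This coefficient is therefore nonzero at some $\beta^0\in Z$. Consequently, for a sufficiently large $N$,
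\begin{equation}\label{bounded}
|\beta_1|_p\text{ is bounded on }\{\beta\in Z:\beta_i\in\beta^0_i+p^N\Z_p\text{ for }2\le i\le d\}.
\end{equation}

Put $y^0=u+\beta^0\in Y$, and fix a finite place $v_0\notin S$ not above $p$. We construct a pure tensor $\xi=\xi(h,l)$ depending on two large integers $h$ and $l$.
\begin{itemize}
\item For $v\mid\infty$, choose $\xi_v$ so that $W_{w_c\xi_v}$ is nonzero and compactly supported. Then $W_{\xi_v}\ne0$ by \eqref{lfe}. After translating by some $a(t)$, we may assume that $W_{\xi_v}(y_v^0)\ne0$.
\item At $v_i$ with $i\ge2$, let $W_{\xi_{v_i}}$ be the indicator function of $y^0_{v_i}+p^N\Z_p$. We take $N$ large enough that this set omits $0$.
\item At $v=v_1$, formula \eqref{spherical} gives
\[
W_{\xi_v^0}(y)-\alpha_v'p^{-1/2}W_{\xi_v^0}(y/p)=\vartheta(y)\mathbf 1_{\Z_p}(y)
\]
for an unramified quasi-character $\vartheta$. Translating by $a(p^l)$ and rescaling, we choose $\xi_v$ with $W_{\xi_v}=\vartheta\,\mathbf 1_{p^{-l}\Z_p}$.
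\item At $v_0$, let $W_{\xi_{v_0}}$ be the indicator function of $y^0_{v_0}+\fp_{v_0}^h$.
\item At each remaining place $v\notin S$, take $\xi_v^0$ if $u_v$ and $y_v^0$ are both units. Otherwise let $W_{\xi_v}$ be the indicator function of a compact open neighborhood of $y_v^0$ in $F_v^\times\cap u_v\fo_v$.
\end{itemize}
Then $W_\xi$ has the required support. Since $w_ca(p^l)=p^la(p^{-l})w_c$, the function $W_{w_c\xi}$ is supported on $|y|\ll_hp^{-l}$. Thus $\xi(h,l)$ is null when $l$ is large in terms of $h$.

By \eqref{bounded}, the $\beta$ that contribute to \eqref{discrete} lie in a lattice independent of $h$ and $l$. For suitable $h_0$ and $l_0$, the terms are therefore independent of $l\ge l_0$, and we obtain
\[
\sum_{\substack{\beta\in Z\\ \beta-\beta^0\in\fp_{v_0}^h}}z(\beta)W_{\xi(h_0,l_0)}(u+\beta)=0\qquad(h\ge h_0).
\]
The series converges absolutely. Letting $h\to\infty$ gives $z(\beta^0)W_{\xi(h_0,l_0)}(y^0)=0$, whereas both factors are nonzero. Hence $Z$ is Zariski dense.

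For $\beta\in Z$ we have $|\Nm(u_\infty+\beta)|=|u+\beta|\Nm\fa(u+\beta)$. As $\mathcal B$ is finite, there is $b\in\mathcal B$ such that the real polynomial $b\Nm(u_\infty+x)$ takes rational values on a Zariski dense set of $x\in F$. By interpolation, its coefficients with respect to a $\Q$-basis of $F$ are rational. Its homogeneous parts of degrees $d$ and $d-1$ are
\begin{equation}\label{homog}
b\Nm(x)\qquad\text{and}\qquad b\Nm(x)\Tr(u_\infty/x).
\end{equation}
So $b\in\Q$, and $\Tr(u_\infty/x)\in\Q$ for all $x\in F^\times$. This means that $u_\infty\in F$.
\end{proof}

\subsection{The support of $\mu$}
Put $\Omega(\delta)=\{x\in F_\infty:\|x-1\|\le\delta\}$. For each $0<\delta\le\frac14$, fix a smooth partition of unity $\{\theta_i\}$ on $F_\infty^\times$ such that $\theta_i$ is supported in a set $x_i\Omega(\delta)$, these sets have bounded overlap, and $D^I\theta_i\ll_I\delta^{-|I|}$. The bounds are uniform in $\delta$.

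\begin{definition}
A \emph{bump} of center $u\in\I$, radius $\delta\le\frac14$ and level $\fq$ is a function $\phi\otimes\mathbf 1_{u_fK(\fq)}$ on $\I$, where $\phi$ is smooth, is supported in $u_\infty\Omega(\delta)$, and satisfies $|D^I\phi|\le1$ for $|I|\le k$.
\end{definition}

The $R^\times$-translates of a bump have bounded overlap. By \eqref{order}, there is thus a constant $c_0$ such that
\begin{equation}\label{trivial}
|\mu(f)|\le c_0(\Nm\fq)^B
\end{equation}
for every $\fq$ and every bump $f$ of level $\fq$.

For a good prime $p$ and an integer $m\ge1$, put
\[
\Delta_{m,p}(u,\delta)=\inf\Bigl\{p^e+\delta^{-1}\|r/u_\infty-1\|\ :\ e\ge0,\ r\in(mp^e)^{-1}\fa(u)\Bigr\}.
\]
This is unchanged when $u$ is multiplied by an element of $R^\times$. Taking $e=0$ and $r=0$ shows that $1\le\Delta_{m,p}(u,\delta)\le1+\delta^{-1}$.

\begin{proposition}\label{prop-decay}
Let $p$ be good and let $A>0$. There are an integer $m\geq 1$ and a modulus $\fq_0$ with the following property. For each modulus $\fq\subseteq\fq_0$, every bump $f$ of level $\fq$, center $u$ and radius $\delta$ satisfies
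\[
\mu(f)\ll_\fq\Delta_{m,p}(u,\delta)^{-A}.
\]
\end{proposition}

\begin{proof}
Suppose that the assertion is false.

\emph{Step 1: nearly extremal bumps.}
For each $j\ge2$, the estimate with $m=j!$ fails for some modulus $\fq_j$ divisible by the prime-to-$S$ part of $j!$. Hence there is a radius $\delta_j$ such that
\[
M_j:=\sup|\mu(f)|\,(\Nm\fr)^{-B}\Delta_{j!,p}(u,\delta_j)^A\ \ge\ 2c_0j^A .
\]
Here the supremum is over all bumps $f$ of radius $\delta_j$, with any center $u$ and any level $\fr=\fq_jp^e$, $e\ge0$. It is finite by \eqref{trivial}.

Write $\Delta_j(\cdot)=\Delta_{j!,p}(\cdot,\delta_j)$. Choose a bump $f_j=\phi_j\otimes\mathbf 1_{u_{j,f}K(\fr_j)}$, with center $u_j$, that attains at least $M_j/2$. By \eqref{trivial},
\begin{equation}\label{large}
\Delta_j(u_j)\ge j,
\end{equation}
and so $\delta_j\to0$. Every bump $f'$ of radius $\delta_j$, level $\fr_jp^e$ and center $u'$ satisfies
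\begin{equation}\label{extremal}
|\mu(f')|\le2p^{edB}\Bigl(\frac{\Delta_j(u_j)}{\Delta_j(u')}\Bigr)^A|\mu(f_j)|.
\end{equation}

Since $\mu(f_j)\ne0$, the support of $f_j$ meets $Y$. The quotient $Y/R^\times$ is compact. Translating by $R^\times$ and passing to a subsequence, we may therefore assume that $u_j\to u\in Y$ and that $\fa(u_j)=\fa(u)=:\fa$. Put
\[
\Phi_j=\phi_j\otimes\mathbf 1_{u_{j,f}+\fr_j\fa\widehat\fo}\in C_c^\infty(\A^S).
\]
The supports of the $\Phi_j$ shrink to $u$ in $\A^S$. By \eqref{topology}, we have $\fa(y)=\fa$ on $Y\cap\supp\Phi_j$ for large $j$. Then $\Phi_j=f_j$ on $Y$, and so $\mu(\Phi_j)=\mu(f_j)$.

\emph{Step 2: additive translates.}
Let $\beta\in\fa[1/p]$, and let $e\ge0$ be least with $p^e\beta\in\fa$. Put
\[
H=H(\beta)=p^e(1+\|\beta\|),\qquad E_j(\beta)=Y\cap(\beta+\supp\Phi_j).
\]
We claim that every smooth $K(\fr_j)$-invariant function $g$ on $\I$ satisfies
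\begin{equation}\label{dominate}
\frac{\mu\bigl(g\,\Phi_j(\cdot-\beta)\bigr)}{\mu(f_j)}\ll H^{O(1)}G,\qquad\text{where}\quad
G=\max_{|I|\le k}\ \delta_j^{|I|}\sup_{E_j(\beta)\Omega(3\delta_j)}|D^Ig|.
\end{equation}
The implied constants in this step are independent of $j$, $\beta$ and $g$.

If $y\in E_j(\beta)$, then $\fa(y)\subseteq p^{-e}\fa$, $\|y_\infty\|\ll H$ and $\Nm\fa(y)\asymp|\Nm y_\infty|$. Hence the integral ideal $p^e\fa(y)\fa^{-1}$ has norm $O(H^{2d})$, and $\|y_\infty^{-1}\|\ll H^{2d}$.

The finite part of $\Phi_j(\cdot-\beta)$ is the indicator function of a coset of $\fr_j\fa\widehat\fo$ in $p^{-e}\fa\widehat\fo$, so it is invariant under $K(\fr_jp^e)$. The id\`eles in this coset with a given ideal $\mathfrak b$ fall into at most $[\fr_j\fa:\fr_jp^e\mathfrak b]$ classes modulo $K(\fr_jp^e)$. The finite parts of the points of $E_j(\beta)$ therefore lie in $\ll H^{O(1)}$ such classes.

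Now take the partition of unity of radius $\delta_j$. Suppose that $x_i\Omega(\delta_j)$ contains the archimedean part of a point of $E_j(\beta)$. Then it lies within $O(H\delta_j)$ of $u_{j,\infty}+\beta$, and it contains a ball of radius $\gg H^{-2d}\delta_j$. By bounded overlap, there are $\ll H^{O(1)}$ such indices $i$.

It follows that $g\,\Phi_j(\cdot-\beta)$ agrees on $Y$ with a sum of $\ll H^{O(1)}$ functions
\begin{equation}\label{piece}
\theta_i(y_\infty)\,\phi_j(y_\infty-\beta)\,g(y)\,\mathbf 1_{y'_fK(\fr_jp^e)}(y_f),
\end{equation}
where $y'\in E_j(\beta)$ and $y'_\infty\in x_i\Omega(\delta_j)$. The function $\phi_j$ is supported in a ball of radius $O(\delta_j)$, and in a fixed compact subset of $F_\infty^\times$. By Taylor's theorem, its ordinary derivatives of order $l\le k$ are $O(\delta_j^{k-l})$. Thus $D^I\phi_j(\cdot-\beta)\ll H^k\delta_j^{k-|I|}$ for $|I|\le k$. The Leibniz rule now shows that \eqref{piece} is $O(H^kG)$ times a bump of radius $\delta_j$, level $\fr_jp^e$ and center $u'=(x_i,y'_f)$.

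It remains to compare the values of $\Delta_j$. Let $r'\in(j!\,p^{e'})^{-1}\fa(u')$. Then $r=r'-\beta$ lies in $(j!\,p^{e+e'})^{-1}\fa$, and
\[
\|r/u_{j,\infty}-1\|\ll\|r'-x_i\|+H\delta_j\ll H\bigl(\|r'/x_i-1\|+\delta_j\bigr).
\]
Hence $\Delta_j(u_j)\ll H\Delta_j(u')$. Applying \eqref{extremal} to each function \eqref{piece} proves \eqref{dominate}.

\emph{Step 3: the limit.}
Take $g=1$ in \eqref{dominate}. After passing to a diagonal subsequence, the limit
\[
z(\beta)=\lim_j\mu\bigl(\Phi_j(\cdot-\beta)\bigr)/\mu(f_j)
\]
exists for all $\beta\in\fa[1/p]$. It satisfies $z(0)=1$ and $z(\beta)\ll H(\beta)^{O(1)}$. Let $Z$ be its support.

If $u+\beta\notin Y$, then $E_j(\beta)$ is empty for large $j$, by \eqref{topology}. So $u+Z\subseteq Y$. If $u+\beta\in Y$, then \eqref{topology} shows that the sets $E_j(\beta)\Omega(3\delta_j)$ eventually lie in any given neighborhood of $u+\beta$ in $\I$. For a fixed smooth $g$, we may apply \eqref{dominate} to $g-g(u+\beta)$ when $j$ is large. This gives
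\[
\mu\bigl(g\,\Phi_j(\cdot-\beta)\bigr)/\mu(f_j)\longrightarrow g(u+\beta)z(\beta).
\]

Now let $\xi$ be null, with $W_\xi$ supported on $\fa(y)\subseteq p^{-e}\fa$ for some $e\geq0$. Apply Lemma~\ref{lem-relation} with $\Phi=\Phi_j$ and divide by $\mu(f_j)$. Only $\beta\in p^{-e}\fa$ contribute. By \eqref{dominate} and the rapid decrease of $g=\psi^S(\cdot/c)W_\xi$, the terms are $O((1+\|\beta\|)^{-d-1})$ uniformly for large $j$. Dominated convergence gives
\[
\sum_{\beta\in Z}z(\beta)\psi^S\bigl((u+\beta)/c\bigr)W_\xi(u+\beta)=0.
\]
Lemma~\ref{lem-dense} therefore applies to $z(\beta)\psi^S((u+\beta)/c)$. We conclude that $Z$ is Zariski dense and that $u_\infty\in F$.

\emph{Step 4: the rate of convergence.}
Choose a finite set $Z_0\subseteq Z$ on which no nonzero real polynomial of degree at most $d$ vanishes identically. Let $\beta\in Z_0$. For large $j$, the set $E_j(\beta)$ contains a point $y_j$, because $z(\beta)\neq0$. By \eqref{topology}, $y_j\to u+\beta$ in $\I$. Thus $\fa(y_j)=\fa(u+\beta)$ for large $j$. As $\mathcal B$ is finite, we also have $|y_j|=|u+\beta|$ for large $j$. Since the signs eventually agree, we obtain the exact equality $\Nm y_{j,\infty}=\Nm(u_\infty+\beta)$. But $y_{j,\infty}=u_{j,\infty}+\beta+O(\delta_j)$, so
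\[
\Nm(u_{j,\infty}+\beta)-\Nm(u_\infty+\beta)\ll\delta_j\qquad(\beta\in Z_0).
\]
By the choice of $Z_0$, all coefficients of the polynomial $\Nm(u_{j,\infty}+x)-\Nm(u_\infty+x)$ are $O(\delta_j)$. As in \eqref{homog}, its part of degree $d-1$ is an injective linear function of $u_{j,\infty}-u_\infty$. Hence $\|u_{j,\infty}-u_\infty\|\ll\delta_j$.

For large $j$ we have $u_\infty\in(j!)^{-1}\fa$. Taking $e=0$ and $r=u_\infty$ in the definition of $\Delta_j$ gives $\Delta_j(u_j)=O(1)$. This contradicts \eqref{large}.
\end{proof}

\begin{proposition}\label{prop-support}
There is an integer $m\geq1$ such that $\mu$ is supported on
\[
\{y\in Y:y_\infty\in m^{-1}\fa(y)\}.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-decay} with $A=4(d+k+1)$ to two distinct good primes $p_1$ and $p_2$. Let $m_1$ and $m_2$ be the resulting integers, and put $m=m_1m_2$. It suffices to prove that $\mu(f)=0$ for $f=\phi\otimes\mathbf 1_{y_fK(\fq)}$, where $\fq$ is sufficiently divisible and the support of $\phi\in C_c^\infty(F_\infty^\times)$ misses the lattice $m^{-1}\fa$. Here $\fa$ is the ideal of $y_f$.

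For small $\delta$, the partition of unity writes $f$ as a sum of $O(\delta^{-d})$ terms. Each is $O(\delta^{-k})$ times a bump of radius $\delta$ whose center $u$ has $u_\infty$ within $O(\delta)$ of $\supp\phi$. We claim that
\[
\max_{i=1,2}\Delta_{m_i,p_i}(u,\delta)\ge\delta^{-1/4}.
\]
Otherwise there are $r_i\in(m_ip_i^{e_i})^{-1}\fa$ with $p_i^{e_i}<\delta^{-1/4}$ and $\|r_i-u_\infty\|\ll\delta^{3/4}$. The element $p_1^{e_1}p_2^{e_2}(r_1-r_2)$ of $m^{-1}\fa$ then has size $O(\delta^{1/4})$, so it is zero. Since $p_1\ne p_2$, the common value $r_1=r_2$ lies in $m^{-1}\fa$. It is also within $O(\delta^{3/4})$ of $\supp\phi$, which is impossible for small $\delta$.

Thus $\mu(f)\ll\delta^{A/4-d-k}=\delta$, and we let $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

\subsection{Unramified twists}
The quotient $C/K=\A^\times/F^\times\prod_{v<\infty}\fo_v^\times$ is an abelian Lie group. The group $\mathcal J$ of all fractional ideals embeds in it by means of id\`eles with archimedean part $1$.

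\begin{lemma}\label{lem-unr}
There is a finite set $\mathcal T\subset\mathcal J$ with the following property. For each unitary character $\chi$ of $C$, there is $\ft_\chi\in\mathcal T$ such that $\mu(\chi h)=\mu(\chi)h(\ft_\chi)$ for all smooth functions $h$ on $C/K$.
\end{lemma}

\begin{proof}
Suppose that $y\in Y$ and $y_\infty=r\in m^{-1}\fa(y)$. Dividing by the principal id\`ele $r$ shows that the image of $y$ in $C/K$ is the ideal $\ft=r^{-1}\fa(y)$. It satisfies $\ft^{-1}\subseteq m^{-1}\fo$ and $\Nm\ft\in\mathcal B$, and these conditions define a finite set $\mathcal T$. By Proposition~\ref{prop-support}, the distribution $\nu(h)=\mu(\chi h)$ on $C/K$ is supported on $\mathcal T$.

Since $\epsilon(1-s,\pi\times\chi)\epsilon(s,\widetilde\pi\times\chi^{-1})=1$, the representation $\widetilde\pi$ also satisfies the hypotheses of the theorem. Its constants for the character $\chi^{-1}$ are $\epsilon_\chi^{-1}$ and $b_\chi$. Let $\widetilde\mu$ be its distribution. By \eqref{mellin-mu}, we have $\mu(\omega)\widetilde\mu(\omega^{-1})=1$ for all unitary characters $\omega$ of $C$. The distribution
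\[
\nu'(h)=\widetilde\mu\bigl(y\mapsto(\chi h)(y^{-1})\bigr)
\]
is also supported on a finite subset of $\mathcal J$. Comparing Fourier transforms, we see that $\nu*\nu'$ is the unit mass at the identity.

Under convolution, the distributions supported on finite subsets of $\mathcal J$ form the group ring of the free abelian group $\mathcal J$ over the polynomial ring of invariant differential operators. The units of this ring are the nonzero scalar multiples of elements of $\mathcal J$. Hence $\nu$ is a multiple of a point mass, and its total mass is $\mu(\chi)$.
\end{proof}

We now enlarge $S$ so that every ideal in $\mathcal T$ is supported on $S$. This merely restricts $\mu$ to a smaller space of functions, so Lemma~\ref{lem-unr} remains true with the same $\mathcal T$. Choose a set $T\subset F_S^\times$ of representatives for $\mathcal T$.

Extend each character $\rho$ of $K$ to a unitary character $\chi$ of $C$. For $t\in T$, put $\mu_t(\rho)=\mu(\chi)\chi(t)^{-1}$ if $t$ represents $\ft_\chi$, and $\mu_t(\rho)=0$ otherwise. This defines linear forms $\mu_t$ on the locally constant functions on $K$. Decomposing a smooth function $f$ on $C$ under $K$ and applying Lemma~\ref{lem-unr}, we obtain
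\begin{equation}\label{mu-t}
\mu(f)=\sum_{t\in T}\mu_t\bigl(\kappa\mapsto f(t\kappa)\bigr).
\end{equation}

\subsection{Ramified twists}
The next proof adapts the arguments of \cite[\S3]{B} and \cite[\S4]{AK}.

\begin{proposition}\label{prop-point}
There are $\epsilon\in\C^\times$ and $t\in F_S^\times$ such that $\mu(f)=\epsilon^{-1}f(t)$ for all smooth functions $f$ on $C$.
\end{proposition}

\begin{proof}
For $t\in T$ and $y\in\A_f^S$, put
\[
h_t(y)=\mu_t\bigl(\kappa\mapsto\psi^S_f((\kappa-1)y)\bigr).
\]
This depends only on $y$ modulo $\widehat\fo$. We fix $t$ and show that $h_t$ is constant.

Choose a positive integer $\ell$ whose prime factors are exactly the primes below $S$. Take it so divisible that $n(\ell\fo_S)$ and $\bar n(\ell\fo_S)$ fix $a(t^{-1})\eta$, and that $\ell(t'-1)t/t'\in\fo_S$ for all $t'\in T$. Consider the vectors
\[
\Xi=\xi_\infty\otimes a(t^{-1})\eta\otimes\bigotimes_{v\notin S,\ v<\infty}\xi_v^0,
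\]
where $\xi_\infty$ is any pure tensor. Put $\lambda(r)=\prod_{v\notin S,\,v<\infty}W_{\xi_v^0}(r)$.

Let $x\in\ell R$ and $r\in F^\times\cap(t/t')\fo_S^\times$. Since $\psi(rx)=1$, the choice of $\ell$ gives $\psi(rxt'\kappa)=\psi^S_f((\kappa-1)rx)$ for $\kappa\in K$. Lemma~\ref{lem-V} and \eqref{mu-t} therefore yield
\begin{equation}\label{expansion}
V(n(x)\Xi)=\sum_{t'\in T}\ \sum_{r\in F^\times\cap(t/t')\fo_S^\times}W_{\xi_\infty}(r)\lambda(r)h_{t'}(rx)\qquad(x\in\ell R).
\end{equation}
As $\lambda(r)=0$ unless $r\in\widehat\fo$, it follows that $V(n(\ell)\Xi)=V(\Xi)$.

For $c\in\ell\fo$, the vector $\bar n(c)\Xi$ has the same form as $\Xi$. By \eqref{two-unip},
\[
V\Bigl(n\Bigl(\frac{\ell}{1+c\ell}\Bigr)\Xi\Bigr)=V\bigl(n(\ell)\bar n(c)\Xi\bigr)=V\bigl(\bar n(c)\Xi\bigr)=V(\Xi).
\]
Expand the two ends by \eqref{expansion}. The contributing $r$ lie in a lattice in $F_\infty$, and each occurs for only one $t'$. We can thus isolate any one of them by taking $W_{\xi_\infty}$ of small support. The terms with $t'=t$ give
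\begin{equation}\label{isolate}
\lambda(r)\bigl(h_t(r\ell/M)-h_t(0)\bigr)=0\qquad(r\in R^\times,\ M\in1+\ell^2\fo).
\end{equation}

Let $y\in\A_f^S$. By the Chinese remainder theorem, we may choose $\gamma_2\in1+\ell^2\fo$ with $\gamma_2y\in\widehat\fo$, and then $\gamma_1\in1+\ell^2\fo$ with $\ell\gamma_1/\gamma_2\in y+\widehat\fo$. For $l\ge0$, the value \eqref{spherical} is zero only if $\zeta_v=\alpha_v/\alpha_v'$ satisfies $\zeta_v\ne1$ and $\zeta_v^{l+1}=1$. Let $E\geq1$ be divisible by the order of $\zeta_v$ for each $v\mid\gamma_1$ at which this order is finite. Then $\lambda(\gamma_1^E)\ne0$. Taking $r=\gamma_1^E$ and $M=\gamma_2\gamma_1^{E-1}$ in \eqref{isolate} gives $h_t(y)=h_t(0)$.

The functions $\kappa\mapsto\psi^S_f((\kappa-1)y)$ span the locally constant functions on $K$. Hence each $\mu_t$ is a multiple of evaluation at $1$. Finally, $\mu_t(1)\ne0$ for exactly one $t\in T$, by the definition of $\mu_t$.
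\end{proof}

\subsection{End of the proof}
Lemma~\ref{lem-V} and Proposition~\ref{prop-point} give
\[
U(\eta\otimes\xi)=\epsilon\,V\bigl(a(t^{-1})\eta\otimes\xi\bigr)
\]
for every pure tensor $\xi$ in $\pi^S$. Take $\ell$ as in the last proof, and so divisible that $\omega_\pi$ is trivial on $1+\ell\fo_S$. Let $K_1\subset\GL_2(\fo_S)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $\ell$, and put $\Gamma=\GL_2(F)\cap K_1$.

As a function of $\xi$, the left side above is invariant under the upper triangular elements of $\Gamma$, and the right side is invariant under $\bar n(\ell R)$. Every element of $\Gamma$ is a product of one matrix of each kind, because its lower right entry lies in $R^\times$. So $\xi\mapsto U(\eta\otimes\xi)$ is $\Gamma$-invariant.

By weak approximation, $\GL_2(\A)=\GL_2(F)K_1\GL_2(\A^S)$. As in \cite{CPS}, we may therefore define
\[
\varphi_\xi(\gamma\kappa g)=U(\eta\otimes g\xi)\qquad\bigl(\gamma\in\GL_2(F),\ \kappa\in K_1,\ g\in\GL_2(\A^S)\bigr).
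\]
The map $\xi\mapsto\varphi_\xi$ is $\GL_2(\A^S)$-equivariant. Also $\varphi_\xi\neq0$ for $\xi\ne0$, since $W_{g\xi}(1)$ is a Fourier coefficient of $x\mapsto\varphi_\xi(n(x)g)$.

Take $\xi\ne0$ finite under the maximal compact subgroup at infinity. The bounds of \S\ref{ss-whit} and the Iwasawa decomposition show that $\varphi_\xi$ has moderate growth, so it is an automorphic form. Away from $S$, the module that it generates is a sum of copies of $\pi^S$. Any irreducible quotient $\Pi$ of this module is thus automorphic, with $\Pi_v\cong\pi_v$ for all $v\notin S$.

We next treat the places in $S$. By \cite{La}, $\Pi$ is either cuspidal or a constituent of a representation induced from two id\`ele class characters. In both cases its twisted partial $L$-functions satisfy the usual functional equations, with local factors
\[
\gamma(s,\Pi_v\times\chi_v)=\epsilon(s,\Pi_v\times\chi_v,\psi_v)\frac{L(1-s,\widetilde\Pi_v\times\chi_v^{-1})}{L(s,\Pi_v\times\chi_v)}.
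\]
Comparison with \eqref{funceq} gives, for all $\chi$ unramified at $\Sigma$,
\begin{equation}\label{compare}
\epsilon_\chi b_\chi^{1/2-s}=\prod_{v\in S}\frac{\gamma(s,\Pi_v\times\chi_v)}{\gamma(s,\pi_v\times\chi_v)}.
\end{equation}

Suppose first that $\chi$ is unramified at $S$, and put $X_v=\chi_v(\varpi_v)q_v^{-s}$. The factor at $v$ in \eqref{compare} is a rational function $\rho_v(X_v)$. Let $\ft$ be the ideal of $t$. By \eqref{mellin-mu} and Proposition~\ref{prop-point}, the left side is
\[
\epsilon\chi(\ft)(\Nm\ft)^{1/2-s}=\epsilon(\Nm\ft)^{1/2}\prod_{v\in S}X_v^{\operatorname{ord}_v\ft}.
\]
Since $F_S^\times/\fo_S^\times$ embeds in $C$, the tuples $(\chi_v(\varpi_v))_{v\in S}$ are dense in the compact torus. So \eqref{compare} is an identity in independent variables $X_v$. Each $\rho_v$ is therefore a constant multiple of $X_v^{\operatorname{ord}_v\ft}$.

Let $v\in S\setminus\Sigma$. As $\pi_v$ is unramified and generic, its Satake parameters satisfy $\alpha_v/\alpha_v'\ne q_v^{\pm1}$. There is thus no cancellation between the two $L$-factors in $\gamma(s,\pi_v)$, whose zeros in $q_v^{-s}\in\C^\times$ are $1/\alpha_v$ and $1/\alpha_v'$, with multiplicity. Since $\rho_v$ is a monomial, $\gamma(s,\Pi_v)$ has the same zeros. They must be zeros of $L(s,\Pi_v)^{-1}$, which has degree at most two. Hence $L(s,\Pi_v)=L(s,\pi_v)$. An irreducible representation of $\GL_2(F_v)$ with an $L$-factor of degree two is unramified and is determined by that factor. So $\Pi_v\cong\pi_v$.

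This proves the first assertion of (i). The isobaric representation with the same cuspidal support as $\Pi$ has the same components at the finite places outside $\Sigma$. It is unique by strong multiplicity one \cite{JS}.

The factors of \eqref{compare} at $v\in S\setminus\Sigma$ are now equal to $1$ for every $\chi$. Thus $\ft$ is supported on $\Sigma$, and \eqref{compare} gives
\[
\epsilon_\chi b_\chi^{1/2-s}=\prod_{v\in\Sigma}\rho_v(X_v)=\epsilon\chi(\ft)(\Nm\ft)^{1/2-s}
\]
for all $\chi$ unramified at $\Sigma$. This proves (ii). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We use an auxiliary twist, as at the end of \cite{B}. Choose a finite place $v_0\notin\Sigma$ whose norm exceeds the given bound. Choose a unitary id\`ele class character $\omega$ ramified at $v_0$ and at no other finite place. Then Theorem~\ref{mainthm} applies to $\pi\otimes\omega$ and $\Sigma\cup\{v_0\}$. Twisting back, we obtain an automorphic representation $\Pi$ that agrees with $\pi$ outside $\Sigma\cup\{v_0\}$.

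A second choice of place gives an automorphic representation $\Pi'$ with $\Pi'_{v_0}\cong\pi_{v_0}$. By \cite{JS}, $\Pi$ and $\Pi'$ have the same cuspidal support. Since $\pi_{v_0}$ is an irreducible principal series representation, $\Pi_{v_0}\cong\pi_{v_0}$ as well.
\end{proof}

\end{document}
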